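\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\on}{\operatorname}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\Fl}{{\cal F}l}
\newcommand{\Spr}{{{\cal S}pr}}
\newcommand{\Qlb}{\bar{\mathbb Q}_\ell}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sh}{\on{Sh}}
\newcommand{\Pic}{\on{Pic}}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\GL}{\on{GL}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\sym}{\on{sym}}
\newcommand{\pr}{\on{pr}}
\newcommand{\rk}{\on{rk}}
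\newcommand{\RG}{\on{R\Gamma}}
\renewcommand{\div}{\on{div}}
\newcommand{\iso}{\;\widetilde{\to}\;}
\newcommand{\toup}[1]{\stackrel{#1}{\longrightarrow}}

\newtheorem{Lm}{Lemma}
\newtheorem{Pp}{Proposition}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem*{MLTh}{Main Local Theorem}
\newtheorem*{MLThn}{Main Local Theorem$_n$}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\begin{document}
\title{A short proof of the local geometrised\\ Rankin--Selberg theorem for $\GL(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
To a local system $E$ on a curve Laumon attached a complex on the stack of
rank $n$ bundles with a section. A theorem of Lysenko computes the pairing of
the complexes attached to $E$ and $E'$ in terms of the symmetric powers of
$E\otimes E'$. We give a short proof of this theorem, including its form for
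local systems of arbitrary ranks. We show that the pairing stabilizes as $n$
grows, and we compute it for large $n$ by commuting upper modifications past
lower ones. Neither the geometric Casselman--Shalika formula nor the Hecke
property of Whittaker sheaves is used.
\end{abstract}

\subsection{General introduction}

Let $X$ be a smooth projective geometrically connected curve over $\Fq$ with
canonical bundle $\Omega$. The construction of Shalika and Piatetski-Shapiro
turns a rank $n$ local system $E$ on $X$ into a function $\tilde\varphi_E$ of
pairs $(L,s)$, where $L$ is a rank $n$ bundle and
$s:\Omega^{n-1}\hookrightarrow L$. With suitable normalizations, the local
part of the Rankin--Selberg method is the identity
\begin{equation}
\label{classical}
\sum_{(L,s)}\frac{\tilde\varphi_E(L,s)\,\tilde\varphi_{E'}(L,s)}{\#\on{Aut}(L,s)}
=q^{-d}\sum_{D\in X^{(d)}(\Fq)}\on{tr}\bigl(\on{Fr},(E\otimes E')^{(d)}_D\bigr),
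\end{equation}
in which $L$ has degree $d+n(n-1)(g-1)$. Laumon \cite{La1,La2} defined a
complex of sheaves that plays the role of $\tilde\varphi_E$, and Lysenko
\cite{Ly} lifted (\ref{classical}) to a canonical isomorphism of complexes on
$X^{(d)}\times_{\Pic^dX}X^{(d)}$. This is his Main Local Theorem, recalled in
Sect.~2.

The two proofs known to us are both in \cite{Ly}. They begin by describing the
Whittaker sheaf of $E$ on each stratum of a Drinfeld compactification, by means
of the geometric Casselman--Shalika formula \cite{Ngo,FGV1}. The first proof
goes on to compare highest direct images from several stacks of coherent
sheaves with flags. The second, suggested by Gaitsgory, relies on the Hecke
property and the Verdier duality of Whittaker sheaves established in
\cite{FGV2}.

Our proof needs none of these. It rests on two observations. The first is that
$n$ may be increased while $E$ and $E'$ stay fixed: the pairing in rank $n$ is
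the part of the pairing in rank $n+1$ that comes from sections without zeros,
and the other sections contribute nothing if $\rk E\le n$. So we may assume
$n\ge d$. The second is a commutation relation. For $x,y\in X(\Fq)$, let $T_x$
sum a function of $(L,s)$ over the elementary lower modifications of $L$ at $x$
that contain $s$, and let $T^*_y$ sum it over the elementary upper
modifications at $y$. Then
\begin{equation}
\label{commutator}
T^*_yT_x-T_xT^*_y=q^{n-1}\,\delta_{x,y}\,{\bf 1}_{s(x)\ne 0}.
\end{equation}
When $n\ge d$ the last factor can be ignored, and the pairing becomes a sum
over the ways of matching $d$ operators $T$ with $d$ operators $T^*$. For
sheaves, (\ref{commutator}) is a distinguished triangle, and the sum is a
filtration whose quotients are constant sheaves on graphs of permutations.
This shows that the pairing is determined by its restriction to reduced
divisors, where it can be read off from the case $n=1$.

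Besides the formalism of $\ell$-adic sheaves, the proof of Main Local Theorem
uses only the smallness statement that underlies the definition of Laumon's
sheaf. The extension to arbitrary ranks also uses the Springer correspondence
for $\GL(d)$.

Several ingredients come from earlier work. The comparison of ranks $n$ and
$n+1$ is the Plancherel formula for one of the Fourier transforms of
\cite{La2}; forms of it occur in (\cite{Ly}, Sect.~5 and 6.1).
Proposition~\ref{vanishing}\,a) is a weak form of the support computation in
(\cite{Ly}, Sect.~4.3) and uses the same residue functional, while part b) is
the simplest case of the dominance condition on Whittaker sheaves \cite{FGV1}.
Moving Hecke functors across the pairing is Gaitsgory's idea (\cite{Ly},
Sect.~6.6), and a filtration indexed by permutations, obtained differently,
appears in (\cite{Ly}, Sect.~6.5). Lemma~\ref{flop} is an elementary case of
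the commutativity of convolution \cite{MV}. Relations like (\ref{commutator})
are familiar from Hilbert and Quot schemes \cite{Na,MN} and from the theory of
periods \cite{LW}. Our contribution is the reduction to $n\ge d$ and the use of
(\ref{commutator}) in that range in place of the Hecke property.

\subsection{Conventions and notation}

0.2.1. From now on $X$ is a smooth projective connected curve of genus $g$ over
an algebraically closed field $k$ of characteristic $p>0$. We use
$\Qlb$-sheaves, $\ell\ne p$, on algebraic stacks over $k$ \cite{LO}; direct
images are derived. We choose a half Tate twist and a nontrivial character
$\psi$ of $\mathbb F_p$, with Artin--Schreier sheaf $\cL_\psi$ on $\A^1$.

The Picard stack of $X$ is $\Pic X$, and $\Bun_n$ is the stack of rank $n$
bundles. The stack of torsion sheaves of length $d$ is $\Sh^d_0$, and
$\div:\Sh^d_0\to X^{(d)}$ takes a sheaf to its support, counted with
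multiplicities. We write $\sym:X^d\to X^{(d)}$ for the addition map, and
$E^{(d)}=(\sym_*E^{\boxtimes d})^{S_d}$ for a smooth sheaf $E$ on $X$.

\medskip\noindent
0.2.2. We use the vanishing of $\RG_c(\A^1,\cL_\psi)$ in two standard forms.

i) Let $V^{-1}\to V^0$ be a map of vector bundles on a stack $\cY$, let
$f:V^0/V^{-1}\to\cY$ be the quotient stack, and put $e=\rk V^0-\rk V^{-1}$.
If $\xi$ is a fibrewise linear function on $V^0/V^{-1}$, then
$f_!\xi^*\cL_\psi$ is canonically the complex $\Qlb(-e)[-2e]$ on the closed
substack of $\cY$ over which $\xi$ is identically zero.

ii) Let a vector space $H$ act on a $k$-scheme $Y$ of finite type, and let
$\mu:Y\to\A^1$ satisfy $\mu(hy)=\mu(y)+\rho(h)$ for a nonzero linear form
$\rho$. Then $\RG_c(Y,\mu^*\cL_\psi)=0$, since
$Y\iso\mu^{-1}(0)\times\A^1$ with $\mu$ as the second projection.

\medskip\noindent
0.2.3. Let $u:U\hookrightarrow X^{(d)}$ be the open subscheme of reduced
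divisors. Call a constructible sheaf $\cG$ on $X^{(d)}$ {\it saturated} if
$\cG\to\on{R}^0u_*u^*\cG$ is an isomorphism. Saturated sheaves are stable under
direct summands and, by the snake lemma, under extensions. Since $X^d$ is
normal, the image under $\sym_*$ of a smooth sheaf is saturated. In particular
$E^{(d)}$ is saturated.

\medskip\noindent
0.2.4. A {\it partition of} an effective divisor $D=\sum d_xx$ is a collection
$\lambda=(\lambda_x)$ of partitions of the numbers $d_x$. These index the
irreducible representations of $\prod_x S_{d_x}$. Let $l(\lambda)$ be the
largest number of parts of any $\lambda_x$. For a smooth sheaf $E$ put
$E^\lambda=\otimes_x(E_x)^{\lambda_x}$, a product of Schur functors of the
fibres. It is nonzero exactly when $l(\lambda)\le\rk E$, and the nonzero
$E^\lambda$ are pairwise nonisomorphic irreducible representations of
$G_D=\prod_{x\in D}\GL(E_x)$.

\section{Laumon's sheaf over a fixed divisor}

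For a sequence $\nu=(\nu_1,\ldots,\nu_m)$ of nonnegative integers with sum $d$,
let $\Fl^\nu$ be the stack of flags of torsion sheaves
$0=F^0\subset\ldots\subset F^m$ with $F^j/F^{j-1}$ of length $\nu_j$. It is
smooth and irreducible, and the map $p^\nu:\Fl^\nu\to\Sh^d_0$ given by $F^m$ is
proper. For $\nu=(1,\ldots,1)$ we write simply $\Fl$. In this case $p^\nu$ is
small (\cite{La1}, Sect.~3). Hence every $p^\nu$ is small, because $\Fl$ maps
onto $\Fl^\nu$.

Recording also the supports of the successive quotients gives a map
$\Fl\to\Sh^d_0\times_{X^{(d)}}X^d$, which is small and is an isomorphism over
$U$. The direct image $\cI$ of $\Qlb$ under this map is therefore the
Goresky--MacPherson extension of the constant sheaf, and so it is
$S_d$-equivariant. The sheaves of Springer and Laumon attached to a smooth
sheaf $E$ on $X$ are
\begin{equation}
\label{laumon}
\Spr^d_E=\pr_{1*}(\cI\otimes\pr_2^*E^{\boxtimes d}),\qquad
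\cL^d_E=(\Spr^d_E)^{S_d}.
\end{equation}
Thus $\Spr^d_E$ is the direct image of the pull-back of $E^{\boxtimes d}$ to
$\Fl$. Both are Goresky--MacPherson extensions from $\div^{-1}(U)$. A complete
flag in $\cO(D)/\cO$ is an ordering of $D$, so $\cL^d_E$ pulls back to
$E^{(d)}$ under $D\mapsto\cO(D)/\cO$.

\begin{Lm}
\label{fibre}
Let $E$ have rank $m$ and let $D\in X^{(d)}(k)$. Over $\div^{-1}(D)$ the
following hold.

{\rm i)} $\cL^d_E\iso\oplus_\lambda\, E^\lambda\otimes\cB_\lambda$, where
$\lambda$ runs over the partitions of $D$ and the complexes $\cB_\lambda$ do
not depend on $E$. If $D$ is reduced then $\cL^d_E$ is a constant sheaf.

{\rm ii)} $\cL^d_E$ is isomorphic to $\oplus_\nu\, p^\nu_!\Qlb$, where $\nu$
runs over the sequences with $m$ terms and sum $d$.
\end{Lm}

\begin{proof}
i) Choose a point of $X^d$ over $D$, and let $\cI_D$ be the restriction of
$\cI$ to the fibre over this point. By (\ref{laumon}), $\cL^d_E$ restricts to
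the invariants of $\prod_xS_{d_x}$ in
$\cI_D\otimes(\otimes_xE_x^{\otimes d_x})$. Take for $\cB_\lambda$ the
multiplicity in $\cI_D$ of the representation indexed by $\lambda$. If $D$ is
reduced then the group is trivial and $\cI_D=\Qlb$.

ii) By i) we may assume $E=\Qlb^m$. Then the two complexes are isomorphic on
all of $\Sh^d_0$. Indeed, both are Goresky--MacPherson extensions from
$\div^{-1}(U)$. There both are the direct image of $\Qlb$ from the covering
whose fibre at $F$ is the set of maps $\on{supp}F\to\{1,\ldots,m\}$.
\end{proof}

\section{Main results}

2.1 \ Fix $n\ge1$ and $d\ge0$, and put $\omega=\Omega^{n(n-1)/2}$. A {\it
Whittaker flag} on a rank $n$ bundle $L^0$ is a complete flag of subbundles
$(L^0_a)$ together with isomorphisms
$s_a:\Omega^{n-a}\iso L^0_a/L^0_{a-1}$ for $1\le a\le n$. It gives an
isomorphism $s_1\wedge\ldots\wedge s_n:\omega\iso\det L^0$. For $1\le a<n$ the
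extension $L^0_{a+1}/L^0_{a-1}$ has a class in
$\Ext^1(\Omega^{n-a-1},\Omega^{n-a})=k$. The sum of these classes is denoted
by $\mu$, on every stack whose points carry a Whittaker flag.

We keep the notation of \cite{Ly}. A point of ${}_n\cQ_d$ is an inclusion
$L^0\subset L$ of rank $n$ bundles of colength $d$, with a Whittaker flag on
$L^0$. A point of ${}_n\cM_d$ is a rank $n$ bundle $L$ of degree $d+\deg\omega$
with an injection of sheaves $s:\Omega^{n-1}\hookrightarrow L$. The first stack
maps to the second by $s=s_1$. With $\beta:{}_n\cQ_d\to\Sh^d_0$ given by
$L/L^0$, put
$$
{}_n\cF^d_{E,\psi}=\beta^*\cL^d_E\otimes\mu^*\cL_\psi[b](b/2),\qquad
b=b(n,d)=nd+(1-g)\sum_{a=1}^{n-1}a^2 .
$$
For $D=\div(L/L^0)$ we have $\cO(D)\iso\det L\otimes\omega^{-1}$. This defines
a morphism
$$
\pi:\ {}_n\cZ:={}_n\cQ_d\times_{{}_n\cM_d}{}_n\cQ_d\ \longrightarrow\
P:=X^{(d)}\times_{\Pic^dX}X^{(d)} .
$$
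Let $i:X^{(d)}\to P$ be the diagonal, a closed immersion.

\begin{MLTh}[Lysenko]
If $E,E'$ are smooth $\Qlb$-sheaves on $X$ and $\min\{\rk E,\rk E'\}\le n$,
then canonically
$$
\pi_!({}_n\cF^d_{E,\psi}\boxtimes{}_n\cF^d_{E',\psi^{-1}})\iso
i_*(E\otimes E')^{(d)}(d)[2d].
$$
\end{MLTh}

\noindent
2.2 \ Without the condition on ranks one obtains a subsheaf. By the Cauchy
formula, the fibre of $(E\otimes E')^{(d)}$ at $D=\sum d_xx$ is
\begin{equation}
\label{cauchy}
\otimes_x\Sym^{d_x}(E_x\otimes E'_x)=\oplus_\lambda\,E^\lambda\otimes E'^{\lambda},
\end{equation}
where $\lambda$ runs over the partitions of $D$.

\begin{MLThn}[Lysenko]
Let $E,E'$ be arbitrary smooth $\Qlb$-sheaves on $X$. The summands of
{\rm(\ref{cauchy})} with $l(\lambda)\le n$ form a constructible subsheaf
${}^{\le n}(E\otimes E')^{(d)}$ of $(E\otimes E')^{(d)}$, and canonically
$$
\pi_!({}_n\cF^d_{E,\psi}\boxtimes{}_n\cF^d_{E',\psi^{-1}})\iso
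i_*\,{}^{\le n}(E\otimes E')^{(d)}(d)[2d].
$$
\end{MLThn}

\begin{Rem}
In (\cite{Ly}, Sect.~6.5) this subsheaf is defined through a highest direct
image, and it is described by the graded pieces of a finer filtration
(\cite{Ly}, Sect.~2.2). Its fibre at $D$ is $G_D$-stable and has the
constituents listed above. Since (\ref{cauchy}) is an isotypic decomposition,
the two definitions agree. The finer filtration does not enter either
isomorphism, and we neither use it nor reprove it.
\end{Rem}

\noindent
2.3 \ Keeping $E,E'$ and $d$ fixed, we let $n$ vary and set
$$
{}_n\cS=\pi_!({}_n\cF^d_{E,\psi}\boxtimes{}_n\cF^d_{E',\psi^{-1}})(-d)[-2d].
$$
The two steps of the argument are as follows.

\begin{Th}
\label{ThA}
For each $n\ge 1$ there is a canonical morphism
$\iota_n:{}_n\cS\to{}_{n+1}\cS$. It is an isomorphism over
$U\times_{\Pic^dX}X^{(d)}$. If $\min\{\rk E,\rk E'\}\le n$, it is an
isomorphism over all of $P$.
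\end{Th}

\begin{Th}
\label{ThB}
If $n\ge d$ then ${}_n\cS=i_*\cG$ for a saturated sheaf $\cG$ on $X^{(d)}$,
placed in degree zero.
\end{Th}

\begin{proof}[Proof of Main Local Theorem]
For $n=1$ we have ${}_1\cQ_d={}_1\cM_d=X^{(d)}$, $\pi=i$, $\mu=0$ and $b=d$.
Hence ${}_1\cS=i_*(E^{(d)}\otimes E'^{(d)})$. Choose $N\ge\max\{n,d\}$ and
write ${}_N\cS=i_*\cG$ as in Theorem~\ref{ThB}. Consider the maps
\begin{equation}
\label{two_maps}
\cG\ \longleftarrow\ E^{(d)}\otimes E'^{(d)}\ \longrightarrow\ (E\otimes E')^{(d)},
\end{equation}
where the left one is $\iota_{N-1}\cdots\iota_1$ and the right one is the
product of invariant sections. Both are isomorphisms over $U$, and both targets
are saturated. So exactly one isomorphism $\cG\iso(E\otimes E')^{(d)}$ is
compatible with (\ref{two_maps}). Composing it with $\iota_{N-1}\cdots\iota_n$
gives a morphism
$$
\epsilon_n:{}_n\cS\to i_*(E\otimes E')^{(d)},
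$$
which by this uniqueness does not depend on $N$. It is defined for all $E,E'$.
By Theorem~\ref{ThA} it is an isomorphism when $\min\{\rk E,\rk E'\}\le n$.
\end{proof}

Theorems~\ref{ThA} and \ref{ThB} are proved in Sect.~4 and 5, both with the
help of Proposition~\ref{vanishing} below. In Sect.~6 we study $\epsilon_n$ for
arbitrary ranks.

\section{Vanishing of two exponential sums}

3.1 \ Fix a point $x\in X$, a rank $n$ bundle $L$, an injection
$s:\Omega^{n-1}\hookrightarrow L$ and a nonzero rational map $t$ from $\omega$
to $\det L$. Let $L^0$ be a bundle with the same generic fibre as $L$. Call a
Whittaker flag on $L^0$ {\it admissible} if $s_1=s$ and
$s_1\wedge\ldots\wedge s_n=t$ at the generic point.

\begin{Pp}
\label{vanishing}
One has $\RG_c(R,\mu^*\cL_\psi)=0$ in each of the following cases.

{\rm a)} The map $s$ vanishes at $x$, effective divisors $D_1,\ldots,D_m$ are
given with $0\le m<n$, and $R$ is the scheme of chains
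$L^0\subset\ldots\subset L^m=L$ with $\div(L^j/L^{j-1})=D_j$, together with an
admissible flag on $L^0$.

{\rm b)} $R$ is the scheme of bundles $L^0\supset L$ with $\div(L^0/L)=x$,
together with an admissible flag on $L^0$.
\end{Pp}

\noindent
3.2 \ {\it Shears}

\smallskip\noindent
Let $L^0\subset B$ be rank $n$ bundles, with a Whittaker flag on $L^0$. Let
$B_a\subset B$ be the subbundle generated by $L^0_a$, so that $s_a$ gives a map
$\bar s_a:\Omega^{n-a}\to B_a/B_{a-1}$. Fix $1\le r<n$ and put
$$
A=L^0_r,\qquad H=\Hom(B/B_r,\;B_r/A).
$$
The vector space $H$ acts on $B/A$ by the automorphisms $1+h$, and hence on the
sheaves lying between $A$ and $B$. We call these transformations {\it shears}.
A shear changes neither the intersection of such a sheaf with $B_r$ nor its
image in $B/B_r$. It carries $L^0$ with its flag to another subsheaf of $B$
with a Whittaker flag. The new flag has the same first $r$ terms, the same
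$B_a$ and the same $\bar s_a$.

Let $\Delta$ be the divisor of zeros of $\bar s_r$, so that
$B_r/B_{r-1}=\Omega^{n-r}(\Delta)$. For $h\in H$ the composition
\begin{equation}
\label{polar}
\Omega^{n-r-1}\toup{\bar s_{r+1}}B/B_r\toup{h}B_r/A\longrightarrow
\Omega^{n-r}(\Delta)/\Omega^{n-r}
\end{equation}
is a section of $\Omega(\Delta)/\Omega$. Note that the last arrow is
surjective. Let $\rho(h)\in\on{H}^1(X,\Omega)=k$ be the coboundary of this
section; up to sign it is the sum of the residues.

\begin{Lm}
\label{shear}
The shear by $h$ adds $\rho(h)$ to $\mu$.
\end{Lm}

\begin{proof}
The class of $L^0_{a+1}/L^0_{a-1}$ depends only on $A$ if $a<r$, and only on
$L^0/A$ if $a>r$, each taken with its flag. So only the $r$-th class changes.
The extension $L^0_{r+1}$ of $\Omega^{n-r-1}$ by $A$ is the pull-back of
$0\to A\to B\to B/A\to0$ under $s_{r+1}:\Omega^{n-r-1}\to B/A$. The shear
replaces $s_{r+1}$ by $s_{r+1}+h\bar s_{r+1}$. It therefore adds the pull-back
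of $0\to A\to B_r\to B_r/A\to0$ under $h\bar s_{r+1}$. The push-out of this
extension along $A\to\Omega^{n-r}$ is the coboundary of (\ref{polar}).
\end{proof}

\noindent
3.3 \ {\it Proof of Proposition~\ref{vanishing}}

\smallskip\noindent
In both cases we cut $R$ into finitely many locally closed strata, and on each
stratum we choose $r$ and $B$. We then map the stratum to the scheme that
parametrizes the data $(A,B,(B_a),(\bar s_a))$. On a fibre of this map $H$ and
$\rho$ are fixed, and shears preserve admissibility. By Lemma~\ref{shear} and
0.2.2\,ii), it suffices to find a subspace of $H$ which preserves the fibre and
on which $\rho\ne0$.

\smallskip
a) Let $L^j_a\subset L^j$ be the subbundle generated by $L^0_a$, and let
$s^j_a:\Omega^{n-a}\to L^j_a/L^j_{a-1}$ be induced by $s_a$. As $m<n$, we may
form the sequence
$$
s^m_1,\ s^{m-1}_2,\ \ldots,\ s^0_{m+1}.
$$
Its first term vanishes at $x$ and its last term does not. Let $s^c_{r+1}$ be
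the first term that does not vanish at $x$. Then $1\le r\le m$, $c=m-r$, and
$s^{c+1}_r$ vanishes at $x$. Stratify $R$ by $r$ and by the degrees of all the
$L^j_a$, so that these bundles vary in flat families. Take
$$
B=L^c+L^{c+1}_r,\qquad\mbox{so that}\qquad B_r=L^{c+1}_r,\quad B/B_r=L^c/L^c_r .
$$
We have $A\subset L^0\subset\ldots\subset L^c\subset B\subset L^{c+1}$. Let $H$
shear $L^0,\ldots,L^c$ and leave $L^{c+1},\ldots,L^m$ in place. This does not
change the line bundles $L^j_a/L^j_{a-1}$ or the maps $s^j_a$. Hence it
preserves the divisors $D_j$, the stratum and the fibre.

By the choice of $r$, we have $x\in\Delta$, and $\bar s_{r+1}$ is a split
injection into the vector bundle $B/B_r$ near $x$. Since $B_r/A$ is a torsion
sheaf, every section of $\Omega(\Delta)/\Omega$ supported at $x$ is of the form
(\ref{polar}). Thus $\rho\ne0$.

\smallskip
b) Let $r$ be maximal with $L^0_r\subset L$. Then $r\ge1$ because $s_1=s$, and
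$r<n$ because $L^0\ne L$. Stratify $R$ by $r$ and take
$$
B=L^0+A(x),\qquad\mbox{so that}\qquad B_r=A(x),\quad B/B_r=L^0/A,\quad\Delta=x .
$$
The subspace $\Hom(L^0/L,\,A(x)/A)$ of $H$ acts trivially on $L/A$, so it
preserves the fibre. By the maximality of $r$, the map $\Omega^{n-r-1}\to L^0/L$
induced by $\bar s_{r+1}$ is surjective. Since $A(x)/A$ is a direct sum of
copies of $L^0/L$, some $h$ in this subspace makes (\ref{polar}) a nonzero
section of $\Omega(x)/\Omega$. Then $\rho(h)\ne0$. \qed

\section{Proof of Theorem~\ref{ThA}}

4.1 \ {\it Sections without zeros}

\smallskip\noindent
Let $\cZ^\circ\subset{}_{n+1}\cZ$ be the open substack where $s:\Omega^n\to L$
has no zeros. Dividing $L$ and both flags by $\Omega^n$ gives a morphism
$$
f:\cZ^\circ\to\cY:={}_n\cQ_d\times_{\Bun_n}{}_n\cQ_d .
$$
The two maps $\beta$ and the map $\pi$ factor through $f$. Consider a point of
$\cY$ with bundle $\bar L$, and let $\sigma,\sigma':\Omega^{n-1}\to\bar L$ be
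the first terms of its two flags. A lifting of this point to $\cZ^\circ$ is
just an extension
$$
0\to\Omega^n\to L\to\bar L\to0,
$$
since the subsheaves of $L$ and their flags are recovered as preimages. So $f$
is of the kind considered in 0.2.2\,i), for the complex
$\on{RHom}(\bar L,\Omega^n)[1]$, with
$$
e=\chi(\bar L\otimes\Omega^{1-n})=d+(1-g)n^2=b(n+1,d)-b(n,d).
$$

Write $\mu,\mu'$ for the functions given by the two flags. The function
$\mu-\mu'$ on $\cZ^\circ$ is the sum of the function $\mu-\mu'$ on $\cY$ and of
the Serre pairing of the class of $L$ with $\sigma-\sigma'$. This pairing
vanishes on a whole fibre exactly when $\sigma=\sigma'$, that is, over
${}_n\cZ\subset\cY$. By 0.2.2\,i) and the projection formula, the contribution
of $\cZ^\circ$ to ${}_{n+1}\cS$ is canonically ${}_n\cS$. The open immersion of
$\cZ^\circ$ now gives the morphism $\iota_n$.

\medskip\noindent
4.2 \ {\it Sections with a zero}

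\smallskip\noindent
The cone of $\iota_n$ is the contribution of the complement of $\cZ^\circ$. Put
$\cM={}_{n+1}\cM_d$. The stack $\cM'=\cM\times_{\Pic^dX}X^{(d)}$ classifies
triples $(L,s,t)$ as in Sect.~3.1, in rank $n+1$ and with $t$ regular. The map
$\pi$ factors through $\cM'\times_{\cM}\cM'$. By the K\"unneth formula and the
symmetry between $(E,\psi)$ and $(E',\psi^{-1})$, it suffices to prove the
following. Let $(L,s,t)$ be a $k$-point such that $s$ has a zero, and let $D$
be the divisor of $t$. If $\rk E\le n$ or $D$ is reduced, then the direct image
of ${}_{n+1}\cF^d_{E,\psi}$ on $\cM'$ vanishes at $(L,s,t)$.

The fibre of ${}_{n+1}\cQ_d$ over this point classifies subsheaves
$L^0\subset L$ with an admissible flag, and $\beta$ maps it to $\div^{-1}(D)$.
By Lemma~\ref{fibre} we may replace $\cL^d_E$ by $p^\nu_!\Qlb$, where $\nu$ has
$m\le n$ terms; for reduced $D$ we take $m=1$. By proper base change, we must
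then compute the compactly supported cohomology of $\mu^*\cL_\psi$ on the
scheme of chains $L^0\subset\ldots\subset L^m=L$ of type $\nu$ with an
admissible flag on $L^0$. This scheme maps to $\prod_jX^{(\nu_j)}$. On each
fibre the cohomology vanishes by Proposition~\ref{vanishing}\,a), applied in
rank $n+1$. \qed

\section{Proof of Theorem~\ref{ThB}}

5.1 \ {\it Interchanging two modifications}

\smallskip\noindent
Let $\cH$ be the stack of collections $(L,L',x,y)$, where $x,y\in X$ and
$L'\subset L(x)$ are rank $n$ bundles with $\div(L(x)/L')=(n-1)x+y$. Thus
$\det L'=(\det L)(x-y)$. Consider the stacks of diagrams of rank $n$ bundles
$$
\begin{array}{llll}
\cH^+: & L\subset M\supset L', & \div(M/L)=x, & \div(M/L')=y,\\[2pt]
\cH^-: & L\supset M\subset L', & \div(L'/M)=x, & \div(L/M)=y,
\end{array}
$$
and the maps $c^\pm:\cH^\pm\to\cH$ that forget $M$.

\begin{Lm}
\label{flop}
The complexes $c^+_!\Qlb$ and $c^-_!\Qlb$ are isomorphic.
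\end{Lm}

\begin{proof}
Each of $\cH^\pm$ is a tower of two $\PP^{n-1}$-bundles over the stack
$\Bun_n\times X^2$ of triples $(L,x,y)$. So $c^\pm$ is proper, and $\cH^\pm$ is
smooth of relative dimension $2n$ over $\Bun_n$. If $L'\ne L$, a fibre of
$c^\pm$ has at most one point, namely $M=L+L'$ or $M=L\cap L'$ respectively.
If $L'=L$, then $x=y$ and the fibre is $\PP^{n-1}$. This locus has relative
dimension $1$ over $\Bun_n$. As $2(n-1)<2n-1$, both maps are small onto their
images. Up to the same shift, both complexes are therefore
Goresky--MacPherson extensions from the locus $x\ne y$. Over this locus the
above formulas for $M$ identify $\cH^+$ with $\cH^-$.
\end{proof}

\noindent
5.2 \ {\it The stacks $\cZ_w$}

\smallskip\noindent
Now $n$ is fixed and $d$ varies. Let $w$ be a word with $d$ letters $+$ and $d$
letters $-$. Let $\cZ_w$ be the stack, of finite type, that classifies:
\begin{itemize}
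\item rank $n$ bundles $L^0,\ldots,L^{2d}$, with an inclusion of colength one
$L^{j-1}\subset L^j$ if the $j$-th letter is $+$, and $L^{j-1}\supset L^j$ if
it is $-$;
\item Whittaker flags on $L^0$ and on $L^{2d}$, which give functions $\mu$ and
$\mu'$;
\item maps $s:\Omega^{n-1}\to L^j$ for all $j$, compatible with the inclusions
and equal to the map $s_1$ of the flag for $j=0$ and for $j=2d$.
\end{itemize}
Reading from left to right, let $x_1,\ldots,x_d$ be the points of $X$ at which
the steps $+$ take place, and $y_1,\ldots,y_d$ those for the steps $-$. The
determinants of $L^0$ and $L^{2d}$ are both identified with $\omega$, which
gives an isomorphism $\cO(\sum x_a)\iso\cO(\sum y_a)$. We obtain a map
$$
\pi_w:\cZ_w\to\tilde P_d:=X^d\times_{\Pic^dX}X^d
$$
and put
$$
\cC_w=\pi_{w!}\,(\mu-\mu')^*\cL_\psi\,(b-d)[2b-2d],\qquad b=b(n,d).
$$

The {\it graph} of a permutation $\tau\in S_d$ is the closed subscheme
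$X^d\hookrightarrow\tilde P_d$ on which $y_a=x_{\tau(a)}$ for all $a$ and the
isomorphism of line bundles is the identity. Call a complex on $\tilde P_d$
{\it good} if it is a sheaf in degree zero and has a finite filtration whose
quotients are constant sheaves on graphs. If the outer terms of a distinguished
triangle are good, then so is the middle term.

\begin{Pp}
\label{good}
If $d\le n$ then $\cC_w$ is good for every $w$.
\end{Pp}

\begin{proof}
We use induction on $d$ and, for fixed $d$, on the number $j$ of letters $+$
that precede the first $-$. If $d=0$, then $\cC_w={}_n\cS$ and $U=X^{(0)}$, so
$\cC_w={}_1\cS=i_*\Qlb$ by Theorem~\ref{ThA}. Let $d>0$.

\smallskip\noindent
{\bf Step 1.} Suppose $j=0$. Consider the map that forgets $L^0$ and its flag,
but remembers $y_1$ and the induced rational map $t$ from $\omega$ to
$\det L^1$. Both $\pi_w$ and $\mu'$ factor through it, and its fibres are the
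schemes of Proposition~\ref{vanishing}\,b). Hence $\cC_w=0$.

\smallskip\noindent
{\bf Step 2.} Suppose $j>0$, and write
$$
w=(+)^{j-1}({+}{-})\,v,\qquad w'=(+)^{j-1}({-}{+})\,v,\qquad w''=(+)^{j-1}\,v .
$$
Let $\delta:\tilde P_{d-1}\times X\to\tilde P_d$ insert a point $x$ both as
$x_j$ and as $y_1$. It maps the product of a graph with $X$ isomorphically onto
a graph. By induction, it therefore suffices to construct a distinguished
triangle
\begin{equation}
\label{triangle}
\delta_!(\cC_{w''}\boxtimes\Qlb)\to\cC_w\to\cC_{w'} .
\end{equation}

Define $\bar\cZ$ like $\cZ_w$, but omit $L^j$. Require instead that
$(L^{j-1},L^{j+1},x_j,y_1)$ be a point of $\cH$, and that the maps $s$ to
$L^{j-1}$ and to $L^{j+1}$ agree in $L^{j-1}(x_j)$. Then
$\cZ_w=\bar\cZ\times_\cH\cH^+$, and $\pi_w$, $\mu$, $\mu'$ are defined on
$\bar\cZ$. By Lemma~\ref{flop}, base change and the projection formula, we may
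compute $\cC_w$ with $\cZ_w$ replaced by
$$
\cZ^-=\bar\cZ\times_\cH\cH^- .
$$
A point of $\cZ^-$ includes a diagram $L^{j-1}\supset M\subset L^{j+1}$. The
closed substack on which $s$ factors through $M$ is $\cZ_{w'}$. It gives the
third term of (\ref{triangle}).

\smallskip\noindent
{\bf Step 3.} On the open complement we have $L^{j-1}=M+\on{Im}s=L^{j+1}$, and
so $x_j=y_1$. A point of this complement thus consists of a point of
$\cZ_{w''}$, a point $x\in X$, and a hyperplane in the fibre of $L^{j-1}$ at
$x$ that does not contain the image of $s$. Hence the complement is an
$\A^{n-1}$-bundle over the open substack of $\cZ_{w''}\times X$ where
$s:\Omega^{n-1}\to L^{j-1}$ does not vanish at $x$. Integration along this
bundle contributes $(1-n)[2-2n]$. This turns the normalization of $\cC_w$ into
that of $\cC_{w''}$, because $b(n,d)-d$ drops by $n-1$ when $d$ drops by one.

To get the first term of (\ref{triangle}), it remains to see that the closed
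substack of $\cZ_{w''}\times X$ where $s:\Omega^{n-1}\to L^{j-1}$ vanishes at
$x$ contributes nothing to $\cC_{w''}\boxtimes\Qlb$. For $j=1$ it is empty. For
$j>1$, forget $L^0,\ldots,L^{j-2}$ and the flag on $L^0$, but remember
$x_1,\ldots,x_{j-1}$ and the induced map $t:\omega\to\det L^{j-1}$. The
function $\mu'$ and the map to $\tilde P_{d-1}\times X$ factor through this
forgetful map. Its fibres are the schemes of Proposition~\ref{vanishing}\,a)
with $m=j-1$, and $m<d\le n$. So the contribution is zero.
\end{proof}

\noindent
5.3 \ {\it End of the proof}

\smallskip\noindent
For $w=(+)^d(-)^d$, the stack $\cZ_w$ is obtained from ${}_n\cZ$ by adding a
complete flag in each of the two torsion quotients. Since $\cL^d_E$ is a direct
summand of $\Spr^d_E$, and likewise for $E'$, the complex ${}_n\cS$ is a direct
summand of the image of
$$
\cC_w\otimes(E^{\boxtimes d}\boxtimes E'^{\,\boxtimes d})
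$$
under the finite map $\tilde P_d\to P$. By Proposition~\ref{good}, this image
is a successive extension of sheaves $i_*\sym_*V$ with $V$ smooth on $X^d$.
Theorem~\ref{ThB} now follows from 0.2.3. \qed

\smallskip
This completes the proof of Main Local Theorem.

\section{Proof of Main Local Theorem$_n$}

We use the Springer correspondence for the general linear group in the
following form (\cite{BM}; see \cite{La1}, Sect.~3.3, and \cite{FGKV},
Sect.~3.3, for torsion sheaves). Up to shift and twist, the complex
$\cB_\lambda$ of Lemma~\ref{fibre} is the intersection cohomology sheaf of the
stratum of sheaves isomorphic to $\oplus_{x,a}\,\cO/\cO(-\lambda_{x,a}x)$, where
the $\lambda_{x,a}$ are the parts of $\lambda_x$. The map $\beta$ takes values
in the open substack of sheaves locally generated by $n$ sections. It follows
that $\beta^*\cB_\lambda=0$ if $l(\lambda)>n$.

Let $z$ be a $k$-point of $P$ with first component $D$. By
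Lemma~\ref{fibre}\,i),
\begin{equation}
\label{stalk}
({}_n\cS)_z=\oplus_\lambda\,E^\lambda\otimes K_{n,\lambda},
\end{equation}
where $K_{n,\lambda}$ is defined like $({}_n\cS)_z$, with $\cB_\lambda$ in
place of $\cL^d_E$. The construction in Sect.~4.1 applies to any complex in
place of $\cL^d_E$ and commutes with base change. So at $z$ the morphism
$\iota_n$ comes from maps $K_{n,\lambda}\to K_{n+1,\lambda}$ that do not depend
on $E$.

Let $N\ge\max\{n,d\}$. If $l(\lambda)>n$ then $K_{n,\lambda}=0$. If
$l(\lambda)\le n$ then $K_{n,\lambda}\to K_{N,\lambda}$ is an isomorphism. To
see this, apply Theorem~\ref{ThA} with $E$ replaced by $\Qlb^n$, for which
$E^\lambda\ne0$. Thus $({}_n\cS)_z$ maps isomorphically onto the sum of the
terms of $({}_N\cS)_z$ with $l(\lambda)\le n$. In particular ${}_n\cS$ is a
constructible sheaf in degree zero and $\epsilon_n$ is injective.

It remains to check that, at $z=i(D)$, the isomorphism $\epsilon_N$ takes the
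decomposition (\ref{stalk}) to (\ref{cauchy}). Both are isotypic decompositions
for $G_D$, so we need only show that $\epsilon_N$ is $G_D$-equivariant at this
point. Let $T$ be the henselization of $X^{(d)}$ at $D$. The sheaf
$E^{\boxtimes d}$ is constant on each connected component of
$X^d\times_{X^{(d)}}T$, so $G_D$ acts on it there, commuting with $S_d$. By
(\ref{laumon}), $G_D$ then acts over $T$ on the three sheaves in
(\ref{two_maps}), and both arrows are equivariant. Hence $\epsilon_N$ is
equivariant over the preimage of $U$ in $T$. Since $(E\otimes E')^{(d)}$ is
saturated, $\epsilon_N$ is equivariant over $T$.

So $\epsilon_n$ identifies ${}_n\cS$ with
$i_*\,{}^{\le n}(E\otimes E')^{(d)}$. \qed

\end{document}
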